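\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\title[Uniform Error Estimates for the Angular Teukolsky Equation]{Uniform Error Estimates
for the Riccati Flow of the Angular Teukolsky Equation with Arbitrary Complex Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Def}{Definition}[section]
\newtheorem{Thm}[Def]{Theorem}
\newtheorem{Prp}[Def]{Proposition}
\newtheorem{Lemma}[Def]{Lemma}
\newtheorem{Cor}[Def]{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\tP}{\tilde{\Phi}}
\newcommand{\tV}{\tilde{V}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{abstract}
We prove error estimates for the angular Teukolsky equation and its Riccati equation which are
uniform in both the complex aspherical parameter~$\Omega$ and the complex separation
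constant~$\lambda$, with no restriction on their imaginary parts. On a small polar cap, and on
the rest of the hemisphere, every solution is approximated by Whittaker, parabolic cylinder or
Bessel functions with a relative error of order $(|\Omega|+|\lambda|^{1/2})^{-1}$, turning points
included. This order is sharp. The proof rests on a general method for comparing two Riccati flows
which needs no sign conditions.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Fields of spin~$s$ around a rotating black hole are governed by the Teukolsky
equation~\cite{teukolsky}. After separation of variables, their dependence on the polar
angle~$u \in (0,\pi)$ is described by the angular Teukolsky equation
\beq \label{teuk}
-\frac{1}{\sin u}\,\frac{d}{du}\Big(\sin u\,\frac{d\Theta}{du}\Big)
+\frac{(\Omega \sin^2 u+k-s\cos u)^2}{\sin^2 u}\,\Theta=\lambda\,\Theta\,.
\eeq
We fix~$s$ and~$k$ with $2s \in \Z$ and~$k-s\in\Z$. The aspherical parameter~$\Omega$ is
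proportional to the frequency. Contour methods and the study of quasinormal modes lead to complex
values of~$\Omega$ and~$\lambda$, and in the second case $\im \Omega$ is unbounded.

Refining their invariant disk estimates~\cite{invariant}, Finster and Smoller~\cite{refined}
obtained rigorous error bounds for approximate solutions of~\eqref{teuk}, on which they built
in~\cite{tspectral, stability}. Their $T$-method encloses a solution of the Riccati equation in a
disk whose relative size is measured by~$\log T$. The resulting estimates for~\eqref{teuk} have
three limitations. First, $\Omega$ is confined to a strip~$|\im\Omega|<c$, and several estimates
need a sign condition on the imaginary part of the potential. Second, only specially chosen
solutions are estimated. Third, the errors need not be small. In the WKB region, where the real
part of the potential is below~$-|\Omega|^\alpha$, the bound for $\log T$ is of
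order~$|\Omega|^{4-5\alpha/2}$ with~$\frac85<\alpha\le2$. For the parabolic cylinder
approximation it is proportional to the length of the interval, and at
distance~$|\Omega|^{-1/2}$ from a pole it does not tend to zero
(see~\cite[Proposition~5.1, Lemma~6.5 and Proposition~8.1]{refined}).

More precise results are known for special parameters. For $s=0$ and real~$\Omega^2$
and~$\lambda$ in various ranges, uniform approximations with error bounds are due to
Dunster~\cite{dunster1, dunster2, dunster3}, in part for large~$k$, and to Bonami and
Karoui~\cite{bonami}. Expansions of a fixed mode for general spin and large real~$\Omega$ are
given in~\cite{casals1, casals2}. A WKB analysis for~$s=0$ and complex~$\Omega$ can be found
in~\cite{barrowes}.

Here we remove the three limitations. Let~$\Lambda$ be of the size~$|\Omega|+|\lambda|^{1/2}$, and
let~$\rho(u)$ be the local wave number. We show that for {\em all} complex~$\Omega$
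and~$\lambda$ with $\Lambda$ large, {\em every} solution~$y$ of the Riccati equation has an
approximation~$\tilde y$ in terms of special functions such that
\beq \label{chordal}
\frac{\rho\,|y-\tilde y|}{\sqrt{\rho^2+|y|^2}\,\sqrt{\rho^2+|\tilde y|^2}}\le\frac{C}{\Lambda}
\eeq
on the whole hemisphere outside a polar cap of radius at most~$\Lambda^{-1/2}$. The same holds on
the cap (Theorem~\ref{thmmain}). Turning points, which may coalesce, and poles of~$y$ are not
excluded. The order~$1/\Lambda$ is sharp for our approximations. One might hope for a single
estimate on all of~$(0,\pi)$, but we show that the theorem as stated fails, for any choice of
approximation, if the cut at the equator or at the boundary of the cap is dropped. The
constant~$C$ depends on~$k$ and~$s$, and we do not compute it.

Our method is to connect real points by complex paths along which the real part of the WKB phase
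is monotone, as in Olver's theory of progressive paths~\cite[Chapter~6]{olver}. We then match three
recessive solutions, an idea modeled on Sibuya's work on turning points~\cite{sibuya}. The main new
ingredient is a convexity property of the phase of~\eqref{teuk}. It provides the paths and the
change of variables for all complex parameters at once, so that Stokes graphs need not be
classified.

After stating the main result (Section~\ref{secmain}), we develop the comparison method for
general potentials (Section~\ref{secgen}). We then study the WKB phase (Section~\ref{secphase})
and construct the approximate solutions (Section~\ref{secliou}). The theorem is proved away from
the poles in Section~\ref{secsemi} and near the poles in Section~\ref{secpole}.
Section~\ref{secopt} deals with optimality.

\section{The Sturm-Liouville Equation and the Main Result} \label{secmain}
As in~\cite[Section~2]{refined}, the function~$\phi=\sqrt{\sin u}\,\Theta$
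satisfies~$\phi''=V\phi$ with
\[ V=\Omega^2\sin^2u-2s\Omega\cos u-\mu+R\,,\qquad
R=\frac{k^2+s^2-\frac14-2sk\cos u}{\sin^2u}\,, \]
where~$\mu=\lambda-2\Omega k+s^2+\frac14$. Thus $y=\phi'/\phi$ solves the Riccati
equation~$y'=V-y^2$. The reflection~$u\mapsto\pi-u$ only changes the sign of~$s$, so that it
suffices to consider~$(0,\frac\pi2]$. We set
\begin{gather*}
L=|k-s|\,,\qquad \Lambda=|\Omega|+|\mu|^{1/2}\,,\\
\rho(u)=|\Omega^2\sin^2u-\mu|^{1/2}+|\Omega^2\sin 2u|^{1/3}+\Lambda^{1/2}\,,\qquad
\ell=1/\rho(0)\le\Lambda^{-1/2}\,.
\end{gather*}
The constants in~$\lesssim$, $\asymp$ and~$O(\cdot)$ depend only on~$k$ and~$s$ unless stated
otherwise, and $\Lambda$ is assumed to be large.

\subsection{Close Flows}
Given a potential and a positive weight~$\rho$, we represent a solution by the
vector~$\Psi=(\rho^{1/2}\phi,\,\rho^{-1/2}\phi')$. The {\em propagator} is defined
by~$\Phi(u,v)\Psi(v)=\Psi(u)$. For holomorphic potentials on a simply connected set, the
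points~$u$ and $v$ may be complex. More generally, a {\em flow} is a family of
matrices~$\Phi(u,v)\in\mathrm{SL}(2,\C)$ with~$\Phi(u,v)\Phi(v,w)=\Phi(u,w)$.

\begin{Def}
Two flows~$\Phi$ and $\tP$ are {\bf $\varepsilon$-close} on~$I$ if there are matrices~$M(u)$ with
\[ \|M(u)-1\|\le\varepsilon\quad\text{and}\quad\Phi(u,v)\,M(v)=M(u)\,\tP(u,v)
\qquad\text{for all } u,v\in I\,. \]
\end{Def}
\noindent If~$\varepsilon\le\frac12$, then~$\Psi=M\tilde\Psi$ is a linear bijection between the
solutions of the two flows, and
\beq \label{relative}
|\Psi-\tilde\Psi|\le\varepsilon\,|\tilde\Psi|\,,\qquad
\|\Phi(u,v)-\tP(u,v)\|\le4\varepsilon\,\|\tP(u,v)\|\,.
\eeq
With $y=\rho\Psi_2/\Psi_1$ and~$\tilde y=\rho\tilde\Psi_2/\tilde\Psi_1$, the left side
of~\eqref{chordal} equals~$|\det(\Psi,\tilde\Psi)|/(|\Psi||\tilde\Psi|)$ and is therefore at
most~$\varepsilon$.

\subsection{The Approximate Solutions}
We distinguish three cases, each with a constant~$\gamma$ and a model potential~$P(\zeta)$:
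\[ \begin{array}{llll}
\text{(W)} & |\mu|\le100|\Omega|^2,\ |\mu-\Omega^2|\ge\frac12|\Omega|^2:
& \gamma=\frac{k^2+s^2}{2}-\frac14, & P=\zeta^2-b+\frac{L^2-1/4}{\zeta^2},\\[.4em]
\text{(P)} & |\mu-\Omega^2|<\frac12|\Omega|^2: & \gamma=k^2+s^2-\frac38, & P=\zeta^2-b,\\[.4em]
\text{(B)} & |\mu|>100|\Omega|^2: & \gamma=0, & P=-1+\frac{L^2-1/4}{\zeta^2}.
\end{array} \]
The equation~$w''=Pw$ is solved by Whittaker, parabolic cylinder and Bessel functions,
respectively, for example by $\zeta^{-1/2}M_{b/4,L/2}(\zeta^2)$, $U(-\frac b2,\sqrt2\,\zeta)$
and~$\sqrt\zeta J_L(\zeta)$. We set
\[ V_0=\Omega^2\sin^2u-2s\Omega\cos u-\mu+\gamma\,,\qquad
\sigma(u)=\int_0^u\sqrt{-V_0}\,,\qquad\nu=\sigma'(0)\,. \]

In case~(B) we choose~$\zeta=\sigma$. In the other cases we set~$u_*=0$ for~(W)
and~$u_*=\frac\pi2$ for~(P), and define~$a$ and~$u_0$ by
\beq \label{adef}
V_0(u_*)=\Omega^2(\sin^2u_*-a)\,,\qquad \sin^2u_0=a\,,\qquad0\le\re u_0\le\tfrac\pi2\,,
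\eeq
with~$\im u_0\ge0$ if~$a$ is real. Let~$u_1$, $u_2$ be the zeros of~$V_0$ near~$2u_*-u_0$
and~$u_0$. Then~$b$ and~$\zeta(u)$ are given by
\beq \label{zetadef}
b=\frac2\pi\int_{u_1}^{u_2}\sqrt{-V_0}\,,\qquad
\int_{\sqrt b}^{\zeta(u)}\sqrt{t^2-b}\;dt=\int_{u_2}^u\sqrt{V_0}\,.
\eeq
The branches are fixed in Section~\ref{secliou} such that~$\zeta$ is a holomorphic solution
of~$\zeta'^2(\zeta^2-b)=V_0$. In all three cases, the functions~$\zeta'^{-1/2}\,w(\zeta)$ solve the
Sturm-Liouville equation with the potential
\beq \label{Vtilde}
\tV=\zeta'^2P(\zeta)-\tfrac12\{\zeta,u\}\,,
\eeq
where~$\{\zeta,u\}$ is the Schwarzian derivative. In cases~(W) and~(B), the approximate
flow~$\tP$ is the propagator of~$\tV$.

In case~(P) the propagator~$\Phi_P$ of~$\tV$ must be corrected for the pole. We choose the sign
of~$\sigma$ such that~$-\frac{3\pi}4\le\pm\arg\nu<\frac\pi4$, with the upper sign if~$\im a\ge0$
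and the lower sign otherwise. We introduce the Hankel waves
\[ w_\pm(z)=\sqrt{\pi z/2}\;e^{\pm i(2L+1)\pi/4}\,H_L^{(1,2)}(z)\,. \]
Let~$Y_1$ and~$Y_0$ be the matrices whose columns are the vectors~$\Psi$ of the
functions~$\sigma'^{-1/2}w_\pm(\sigma)$ and~$\sigma'^{-1/2}e^{\pm i\sigma}$, respectively.
On~$(0,\ell]$ we set~$\tP(u,v)=Y_1(u)Y_1(v)^{-1}$, whereas on~$[\ell,\frac\pi2]$,
\beq \label{composite}
\tP(u,v)=B(u)\,\Phi_P(u,v)\,B(v)^{-1}\,,\qquad
B=\begin{cases}Y_1Y_0^{-1}&\text{if }|u|\le\frac14\\ 1&\text{otherwise}\,.\end{cases}
\eeq
Thus near the pole, each WKB wave is replaced by the corresponding Hankel wave.

\begin{Thm} \label{thmmain}
For any~$k$ and~$s$ there are constants~$C$ and~$\Lambda_0$ such that the following holds for
all~$\Omega,\lambda\in\C$ with~$\Lambda\ge\Lambda_0$. The propagator~$\Phi$ of~$V$ and the
approximate flow~$\tP$ are $C/\Lambda$-close
\begin{itemize}
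\item[(i)] on~$[\ell,\frac\pi2]$ with the weight~$\rho$, and
\item[(ii)] on~$(0,\ell]$ with the weight~$1/u$.
\end{itemize}
In particular, on each of these intervals the estimates~\eqref{chordal} and~\eqref{relative}
with~$\varepsilon=C/\Lambda$ hold for all solutions. The statement remains true, with the
same~$\tP$, if a function which is holomorphic and bounded by~$1/\Lambda$ on~$\{|u|<5\}$ is added
to~$V$.
\end{Thm}
The two weights are comparable at~$\ell$. The solution which is regular at the pole is the one
for which~$\Psi$ stays bounded, so that in~(ii) regular solutions correspond to each other. Their
continuations to~$[\ell,\frac\pi2]$ satisfy, by~\eqref{relative},
\[ |\Psi(u)-\tilde\Psi(u)|\lesssim\Lambda^{-1}\,\|\tP(u,\ell)\|\:|\tilde\Psi(\ell)|\,. \]

\section{General Estimates for the Riccati Flow} \label{secgen}
In this section the potentials and the weight are arbitrary.

\subsection{An Estimate along a Path}
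\begin{Lemma} \label{duhamel}
Let~$h$ be a real function on a path such that $\|\tP(u,v)\|\le Ke^{h(u)-h(v)}$ whenever~$v$
precedes~$u$. Then for such points,
\[ \|\Phi(u,v)-\tP(u,v)\|\le K(e^{K\delta}-1)\,e^{h(u)-h(v)}\qquad\text{with}\quad
\delta=\int\frac{|V-\tV|}{\rho}\,|du|\,. \]
\end{Lemma}
\begin{proof} With~$E=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, variation of
constants gives
\beq \label{voc}
\Phi(u,v)=\tP(u,v)+\int_v^u\tP(u,w)\,\frac{(V-\tV)(w)}{\rho(w)}\,E\,\Phi(w,v)\,dw\,.
\eeq
The $n$-th term of the iteration is bounded by~$K^{n+1}\delta^n e^{h(u)-h(v)}/n!$.
\end{proof}

\subsection{The Three-Point Method}
For two flows, we call a pair of points~$(u,v)$ {\em $(K,\varepsilon)$-controlled with rate~$t$} if
\[ \|\tP(u,v)\|\le Ke^t\qquad\text{and}\qquad\|\Phi(u,v)-\tP(u,v)\|\le\varepsilon e^t\,. \]
This is symmetric in~$u$ and~$v$, because inversion on~$\mathrm{SL}(2,\C)$ is the restriction of a
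linear isometry. If~$(u,v)$ and~$(v,w)$ are controlled and~$\varepsilon\le K$, then~$(u,w)$ is
$(K^2,3K\varepsilon)$-controlled, and the rates add.

\begin{Thm} \label{three}
For every~$K\ge1$ there are~$\varepsilon_0,C>0$ with the following property.
Let~$I=I_1\cup I_2\cup I_3$, let~$h$ be a real function on~$I$, let~$o$ be a base point and
let~$v_1,v_2,v_3$ be unit vectors with~$|\det(v_i,v_j)|\ge1/K$ for~$i\ne j$. Assume
that~$\varepsilon\le\varepsilon_0$ and that every non-empty~$I_j$ contains a point~$e_j$ such that
\begin{itemize}
\item[(a)] for all~$u\in I_j$, the pairs~$(u,o)$ and~$(u,e_j)$ are $(K,\varepsilon)$-controlled
with the rates~$h(u)$ and~$h(e_j)-h(u)$, respectively;
\item[(b)] $|\tP(e_j,o)\,v_j|\le Ke^{-h(e_j)}$.
\end{itemize}
Then the two flows are $C\varepsilon$-close on~$I$.
\end{Thm}
\begin{proof} In this proof the constants depend on~$K$. Set $v_j'=\Phi(o,e_j)\tP(e_j,o)v_j$,
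or~$v_j'=v_j$ if~$I_j$ is empty. By~(a) and~(b), $v_j'=v_j+O(\varepsilon)$. We
write~$v_3=\alpha_1v_1+\alpha_2v_2$ and~$v_3'=\alpha_1'v_1'+\alpha_2'v_2'$.
Then~$|\alpha_i|\asymp1$ and~$c_i:=\alpha_i'/\alpha_i=1+O(\varepsilon)$. Setting~$c_3=1$, we obtain
a matrix~$G=1+O(\varepsilon)$ with~$Gv_j=c_jv_j'$ for all three~$j$. The matrices
\[ M(u)=\Phi(u,o)\,G\,\tP(o,u) \]
intertwine the flows. For~$u\in I_j$ and~$i\ne j$ consider $A_j=\tP(u,o)v_j$ and~$A_i=\tP(u,o)v_i$.
Since
\[ A_j=\tP(u,e_j)\tP(e_j,o)v_j\,,\qquad MA_j=c_j\,\Phi(u,e_j)\tP(e_j,o)v_j\,, \]
we have~$|A_j|\lesssim e^{-h(u)}$ and~$|(M-1)A_j|\lesssim\varepsilon e^{-h(u)}$.
From~$MA_i=\Phi(u,o)Gv_i$ we get $|A_i|\lesssim e^{h(u)}$
and~$|(M-1)A_i|\lesssim\varepsilon e^{h(u)}$. Moreover, $|\det(A_i,A_j)|\ge1/K$. By Cramer's rule,
every unit vector has the form~$O(e^{h(u)})A_j+O(e^{-h(u)})A_i$.
Hence~$\|M-1\|\lesssim\varepsilon$.
\end{proof}

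On a real interval we recover an estimate of Levinson type (cf.~\cite{coppel}).
\begin{Cor} \label{correal}
Let~$V$ and $\tV$ be continuous on~$[o,e]$, and assume that
$\|\tP(u,v)\|\,\|\tP(v,o)\|\le K\,\|\tP(u,o)\|$ for~$o\le v\le u\le e$.
If~$\delta=\int_o^e|V-\tV|/\rho$ is small in terms of~$K$, then the flows are $C(K)\delta$-close
on~$[o,e]$.
\end{Cor}
\begin{proof} Take~$I_1=[o,e]$, $e_1=e$ and~$h(u)=\log\|\tP(u,o)\|$. Lemma~\ref{duhamel}
gives~(a). Condition~(b) holds if~$v_1$ is the unit vector most contracted by~$\tP(e,o)$.
\end{proof}

\section{The Geometry of the WKB Phase} \label{secphase}
In this section, $\Omega\neq0$, $|a|\le101$ and~$\im a\ge0$. The function~$\sin^2u$ maps the
rectangle
\[ H=\{0\le\re u\le\tfrac\pi2,\ 0\le\im u\le4\} \]
homeomorphically onto the upper half of a filled ellipse with foci~$0$ and~$1$, which
contains~$a$. Note that both sets are convex. The function~$q=\sin^2u-a$ has exactly one
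zero~$u_0\in H$. We set
\[ r=|u-u_0|\,,\quad d=\operatorname{dist}\big(u_0,\{0,\tfrac\pi2\}\big)\,,\quad
S=\Omega\int_{u_0}^u\sqrt q\,,\quad X=\frac{S}{S'}\,. \]
The phase~$S$ is defined up to a sign, whereas~$X$ is single-valued and holomorphic near~$H$.
Since~$q=\sin(u-u_0)\sin(u+u_0)$, and since~$H$ lies in a quadrant as seen from~$0$ and
from~$\frac\pi2$,
\beq \label{qsize}
|q|\asymp r\,(r+d)\qquad\text{on }H\,.
\eeq

\begin{Lemma} \label{lemX}
For~$u\in H$ we have~$X(u)=u-m(u)$ with~$m(u)\in H$. Moreover, $|X|\asymp r$.
\end{Lemma}
\begin{proof} For~$0\le\tau\le1$ define~$v_\tau\in H$ by~$\sin^2v_\tau=a+\tau q(u)$. Integrating
by parts along this path from~$u_0$ to~$u$ gives
\beq \label{Xformula}
X(u)=\int_0^1\sqrt\tau\;dv_\tau=q(u)\int_0^1\frac{\sqrt\tau\,d\tau}{\sin2v_\tau}=u-m(u)\,,\qquad
m(u):=\int_0^1v_\tau\;d\sqrt\tau\,.
\eeq
As an average of points of~$H$, the point~$m(u)$ lies in~$H$.

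The bound~$|X|\lesssim r$ follows from~\eqref{qsize} by integrating along a straight line. For the
lower bound we use that
\[ \sin2(x+iy)=\sin2x\cosh2y+i\cos2x\sinh2y\,. \]
If~$r$ is small, all~$v_\tau$ are close to~$u_0$, and this formula shows that the
numbers~$\sin2v_\tau$ lie in a sector of opening~$\frac\pi2$. Moreover,
$|\sin2v_\tau|^2\lesssim|a(1-a)|+|q(u)|\lesssim(r+d)^2$. Hence~$|X|\gtrsim|q|/(r+d)\asymp r$.
For~$r$ bounded below, it suffices by compactness to show that~$X\ne0$, since~$m$ is continuous
in~$(u,u_0)$. The second integral in~\eqref{Xformula} has a positive real part, unless the segment
from~$a$ to~$\sin^2u$ lies in~$(-\infty,0]$ or in~$[1,\infty)$. In those cases its integrand has
constant phase.
\end{proof}

We refer to the solutions~$u(t)$, $t\ge0$, of~$\dot u=-X(u)$ with~$u(0)\in H$ as {\em rays}.
If~$a\ne0,1$, the function~$\frac94\,qX^2$ has a triple zero at~$u_0$ and no other zero in~$H$. It
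thus has a holomorphic cube root~$\xi$, which satisfies~$\xi\,\xi'^2=q$ and~$\xi'\ne0$.

\begin{Lemma} \label{lemray}
{\rm(i)} Rays stay in~$H$ and converge to~$u_0$, and~$S(u(t))=e^{-t}S(u(0))$.

\noindent{\rm(ii)} Along a ray, $|u(t)|\gtrsim\min(|u(0)|,|u_0|)$.

\noindent{\rm(iii)} If~$a\ne0,1$, then~$u=0$ is the only point of~$H$
with~$\xi(u)/\xi(0)\in[1,\infty)$.
\end{Lemma}
\begin{proof} (i) The vector field~$m(u)-u$ never points out of the convex set~$H$, which is
therefore invariant. Moreover, $\dot S=-S$, and~$S$ vanishes only at~$u_0$.

(ii) On~$H$ we have~$|\sin u|\asymp|u|\asymp\re u+\im u$. If~$|u|/|u_0|$ is small,
then~$|\sin^2v_\tau|\ge|a|/4$ for~$\tau\le\frac12$, and thus~$\re m+\im m\gtrsim|u_0|$.
Hence~$\re u+\im u$ increases along the ray whenever~$|u|/|u_0|$ is below a fixed constant.

(iii) Along rays, $\xi$ is multiplied by~$e^{-2t/3}$. As~$\xi$ is injective near~$u_0$, two rays
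which start with the same value of~$\xi$ agree for large~$t$, and hence for all~$t$. Thus~$\xi$ is
injective on~$H$. If~$\xi(u)/\xi(0)>1$, the ray from~$u$ would therefore pass through~$0$ at a
positive time, with velocity~$-X(0)\ne0$. This is impossible at a corner of~$H$.
\end{proof}

\begin{Lemma} \label{lemconvex}
Let~$\im a>0$, and choose~$S$ and~$\theta=\arg S$ continuously on~$[0,\frac\pi2]$. Then~$\theta$
increases strictly, in total by less than~$\frac{3\pi}2$. If~$u<v$
and~$\theta(v)-\theta(u)\le\pi$, then the chord from~$S(u)$ to~$S(v)$ is the image of a path
from~$u$ to~$v$ which consists of points on rays starting in~$[u,v]$, and possibly~$u_0$.
\end{Lemma}
\begin{proof} On the interval, $q$ moves to the right along a horizontal line in the lower half
plane. Thus~$\arg S'$ increases, by less than~$\frac\pi2$. Since~$\im m>0$, we
have~$\arg X\in(-\pi,0)$ and~$\theta'=\im(1/X)>0$. Now~$S=S'X$ gives the first claim.

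As~$\arg S'$ increases, the curve~$S$ has non-negative curvature. For~$g=1/|S|$ as a function
of~$\theta$, this means that~$g''+g\ge0$. The chord is described by the solution
of~$g_0''+g_0=0$ with the same boundary values. On an interval of length less than~$\pi$, the
maximum principle gives~$g\le g_0$. Hence each point of the chord has the form~$e^{-t}S(w)$
with~$w\in[u,v]$ and~$t\ge0$, and Lemma~\ref{lemray}~(i) applies. If the angle equals~$\pi$, the
chord is the image of the two rays from~$u$ and~$v$.
\end{proof}

\section{Whittaker and Parabolic Cylinder Approximations} \label{secliou}
\begin{Lemma} \label{lemliou}
There are~$\varepsilon_1>0$ and a neighborhood~$U$ of~$H\cup(-H)$ with the following property.
Let~$|a|\le101$, $|a-1|\ge\frac13$ and~$\im a\ge0$, and let~$\hat q$ be holomorphic
on~$\{|u|<5\}$ with~$\sup|\hat q-q|\le\varepsilon_1$. Then there are~$b\in\C$ and a holomorphic
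function~$\zeta$ on~$U$ with
\beq \label{liou}
\zeta'^2(\zeta^2-b)=\hat q\,,\qquad|\zeta'|\asymp1\,,\qquad
\big|\zeta-2\sin\tfrac u2\big|\lesssim|a|+\sup|\hat q-q|\,.
\eeq
If~$\hat q$ is even, then~$\zeta$ is odd and~$|\zeta(u)|\asymp|u|$.
\end{Lemma}
\begin{proof} We begin with~$\hat q=q$. If~$a=0$, we take~$\zeta=2\sin\frac u2$ and~$b=0$.
For~$a\ne0$ we use a conformal map from~\cite{olver59}. The Schwarz-Christoffel
integral~$\int_1^Z\sqrt{t^2-1}\,dt$ maps the upper half plane onto the complement of the half
strip~$\{\re z\ge0,\,-\frac\pi2\le\im z\le0\}$. This complement contains the
sector~$0<\arg z<\frac{3\pi}2$. Setting the integral equal to~$\frac23\eta^{3/2}$ and using Schwarz
reflection, we obtain a univalent function~$Z(\eta)$
on~$\C\setminus(-\infty,-(\frac{3\pi}4)^{2/3}]$ with~$Z'^2(Z^2-1)=\eta$. Its only zero
is~$\eta_0=-(\frac{3\pi}8)^{2/3}$. By Lemma~\ref{lemray}~(iii), the function
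\[ \zeta(u)=\sqrt b\;Z\big(\eta_0\,\xi(u)/\xi(0)\big)\qquad\text{with}\quad
b^2=(\xi(0)/\eta_0)^3 \]
is holomorphic near~$H$ and vanishes only at~$0$. It solves the differential equation,
and~$\zeta'\ne0$. Since~$q$ is even and~$q(0)\neq0$, uniqueness for the initial value problem shows
that~$\zeta$ is odd near~$0$. It thus extends to an odd function near~$H\cup(-H)$. The
arc~$\Sigma$ formed by the ray from~$0$ to~$u_0$ and its negative is mapped bijectively
onto~$[-\sqrt b,\sqrt b]$. For~$a=0$ we set~$\Sigma=\{0\}$.

We next perturb this solution. Let~$D$ be a small metric neighborhood of~$H\cup(-H)$. It is
star-shaped, and as~$a\ne1$, the only zeros of~$q$ in~$\overline D$ are~$\pm u_0$. We consider the
map~$(\zeta,b)\mapsto\zeta'^2(\zeta^2-b)$ from~$\{\zeta:\zeta'\in H^\infty(D)\}\times\C$ to the
space~$H^\infty(D)$ of bounded holomorphic functions. Its derivative in the
direction~$(f\zeta',\beta)$ is
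\[ 2qf'+q'f-\beta\,\zeta'^2\,. \]
The operator~$f\mapsto2qf'$ is Fredholm of index~$1-2=-1$, and~$f\mapsto q'f$ is compact. Hence the
derivative has index zero. On its kernel, $(2\sqrt q\,f)'=\beta\zeta'/\sqrt{\zeta^2-b}$.
Integration around~$\Sigma$ gives~$0=\pm2\pi i\beta$. Then~$qf^2$ is constant and vanishes
at~$u_0$, so that~$f=0$.

The inverse function theorem now yields a locally unique solution for all~$\hat q$ near~$q$, which
is Lipschitz in~$\hat q$. By uniqueness, $\zeta$ is odd if~$\hat q$ is even. We cover the compact
range of~$a$ by finitely many of these neighborhoods, using the one centered at~$a=0$ for
small~$|a|$. This gives the uniform bounds.
\end{proof}

For~$\im a\le0$ the lemma holds with~$H$ replaced by its complex conjugate. Now let~$a$ be given
by~\eqref{adef}, with~$\im a\ge0$. In case~(W) we apply the lemma to
\[ \hat q=V_0/\Omega^2=q+2s(1-\cos u)/\Omega\,. \]
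In case~(P) we apply it in the variable~$t=\frac\pi2-u$ to
\[ \hat q=-V_0/\Omega^2=\sin^2t-(1-a)+2s\sin t/\Omega\,. \]
Multiplying~$\zeta^2$ and~$b$ by~$\Omega$ or~$i\Omega$, respectively, we
get~$\zeta'^2(\zeta^2-b)=V_0$. Integration gives~\eqref{zetadef}. In both cases~$|\Omega|\asymp\Lambda$
and~$d\asymp|u_0-u_*|$.

The constant~$\gamma$ makes~$V-\tV$ small where two turning points coalesce. A shift of this kind
is suggested in~\cite[Section~4]{dunster3}.
\begin{Lemma} \label{lemdiff}
In cases~{\rm(W)} and~{\rm(P)}, we have~$|V-V_0|+|\tV-V_0|\lesssim|u|^{-2}$ near~$H$. Moreover,
\beq \label{diff}
|V-\tV|\lesssim r+d+\Lambda^{-1}
\eeq
holds on~$H$ in case~{\rm(W)}, and on~$H\cap\{|u|\ge\frac18\}$ in case~{\rm(P)}.
\end{Lemma}
\begin{proof} The first claim follows from~\eqref{Vtilde} and Lemma~\ref{lemliou}. In case~(W),
\[ V-\tV=R-\gamma-\big(L^2-\tfrac14\big)(\zeta'/\zeta)^2+\tfrac12\{\zeta,u\}\,. \]
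As~$\zeta$ is odd, this function is holomorphic and uniformly bounded near~$H$. We have
$R=(L^2-\frac14)(u^{-2}+\frac13)+sk+O(u^2)$. For~$\zeta$ proportional to~$\sin\frac u2$, moreover,
$(\zeta'/\zeta)^2=u^{-2}-\frac16+O(u^2)$ and~$\{\zeta,u\}=-\frac14+O(u^2)$. For this~$\zeta$, the
value at~$u=0$ is therefore $\frac12(L^2-\frac14)+sk-\frac18-\gamma=0$. By~\eqref{liou}, the actual
value is~$O(|a|+\Lambda^{-1})=O(d+\Lambda^{-1})$. Since~$|u-u_*|\lesssim r+d$, we
obtain~\eqref{diff}. In case~(P) the same argument applies
to~$V-\tV=R-\gamma+\frac12\{\zeta,u\}$ at~$u_*=\frac\pi2$, because $R(\frac\pi2)-\gamma-\frac18=0$.
\end{proof}
Adding to~$V$ a holomorphic function of size~$1/\Lambda$ affects neither this lemma nor any of the
later estimates. This accounts for the last statement of Theorem~\ref{thmmain}.

\section{Semiclassical Estimates on the Hemisphere} \label{secsemi}
We first work on~$I=[N\ell,\frac\pi2]$, where~$N\ge1$ will be fixed later and~$\Lambda$ is so large
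that~$N\ell\le\frac18$. Until $N$ is fixed, all constants are independent of it. In
Sections~\ref{secseg} and~\ref{sectrans} we consider the cases~(W) and~(P). By complex conjugation
we may assume that~$\im a\ge0$. We may even assume that~$\im a>0$. Indeed, our bounds are uniform,
so that for real~$a$ we can perturb~$\mu$ and take a convergent subsequence of the matrices~$M$.
All propagators are defined on the simply connected set~$H\setminus\{0\}$, to which we also
extend~\eqref{composite}.

\subsection{Estimates along Chords and Rays} \label{secseg}
Set~$Q=\Omega^2q$ and~$\rho_0=\Lambda^{1/2}+(\Lambda^2d)^{1/3}$. From~\eqref{qsize},
Lemma~\ref{lemX} and the inequalities~$|\sin2u|\lesssim r+d\lesssim r+|\sin2u|$, we obtain on~$H$
\beq \label{scales}
|Q|\asymp\Lambda^2r(r+d)\,,\quad|S|\asymp r|Q|^{1/2}\,,\quad\rho\asymp|Q|^{1/2}+\rho_0\,,\quad
|V_0-Q|\lesssim\Lambda(r+d)\,.
\eeq
For~$r=1/\rho_0$ we have~$|S|\asymp1$ and~$|Q|^{1/2}\asymp\rho_0$. Hence~$|S|$ is bounded if and
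only if~$\rho_0r$ is bounded, and then~$\rho\asymp\rho_0$. On the other hand, if~$|S|\ge1$,
then~$r\gtrsim1/\rho_0\gtrsim\Lambda^{-2/3}$ and
\beq \label{outer}
\rho\asymp|Q|^{1/2}\,,\quad V_0=Q\,\big(1+O(\Lambda^{-1/3})\big)\,,\quad
|V_0'|\lesssim|V_0|/r\,,\quad|V_0''|\lesssim|V_0|/r^2\,.
\eeq

Let~$T$ be the union of all rays starting in~$I$, with~$S$ continued along the rays. We
set~$r_*=\min(r,|u|)$.
\begin{Lemma} \label{lemdist}
At all points of~$T$ with~$|S|\ge1$,
\[ r_*\rho\gtrsim\min(|S|,N)\qquad\text{and}\qquad
r_*\rho\gtrsim\min\big(|S|,\,|S-S(0)|,\,|S+S(0)|\big)\,. \]
\end{Lemma}
\begin{proof} If~$|u|\ge r/2$, then~$r_*\rho\asymp r\rho\asymp|S|$. Otherwise~$r_*=|u|$, and on the
straight line from~$0$ to~$u$ we have~$r\asymp|u_0|$ and~$\rho\asymp1/\ell$.
Lemma~\ref{lemray}~(ii) gives~$|u|\gtrsim\min(N\ell,r)$, which implies the first inequality.
Integrating~$\sqrt Q$ along that line gives~$|S(u)\mp S(0)|\lesssim|u|\rho$ for one of the signs.
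\end{proof}

By a {\em segment} we mean a path in~$T\cap\{|S|\ge1\}$ along which~$S$ moves in a fixed direction.
Since~$|S|\lesssim\Lambda r^{3/2}\lesssim\Lambda$, every segment satisfies
\[ \int\frac{|dS|}{r}\lesssim\int\Big(\frac{\Lambda}{|S|}\Big)^{2/3}|dS|\lesssim\Lambda\,. \]
Using~$|du|=|dS|/|Q|^{1/2}$ and~\eqref{scales}, it follows that
\beq \label{integrals}
\int|du|\lesssim1\qquad\text{and}\qquad\int\frac{r+d+\Lambda^{-1}}{\rho}\,|du|\lesssim\frac1\Lambda\,.
\eeq
On a segment, let~$p$ be the branch of~$\sqrt{V_0}$ close to~$S'$, and let~$\Phi_0$ be the
propagator of the WKB functions~$f_\pm=p^{-1/2}\exp(\pm\int p)$. By~\eqref{scales}
and~\eqref{integrals},
\beq \label{phase}
\int|p-S'|\,|du|\lesssim1\,.
\eeq

\begin{Lemma} \label{lemwkb}
On a segment, let~$W$ be a potential with~$|W-V_0|\lesssim|u|^{-2}$, and
set~$\kappa=\sup\,(r_*\rho)^{-1}\lesssim1$. Then for any two points~$u,v$ of the segment,
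with~$t=|\re(S(u)-S(v))|$, the propagator of~$W$ satisfies
\[ \|\Phi_W(u,v)\|\lesssim e^t\qquad\text{and}\qquad\|\Phi_W(u,v)-\Phi_0(u,v)\|\lesssim\kappa\,e^t\,. \]
\end{Lemma}
\begin{proof} By~\eqref{outer}, $f_\pm'/f_\pm=p\,(\pm1+O(\kappa))$ and~$|p|\asymp\rho$. The
Wronskian of~$f_\pm$ has modulus~$2$. Together with~\eqref{phase}, this
gives~$\|\Phi_0(u,v)\|\lesssim e^t$. The functions~$f_\pm$ belong to the potential
\[ V_0+\frac5{16}\frac{V_0'^2}{V_0^2}-\frac{V_0''}{4V_0}=W+O(r_*^{-2})\,. \]
By Lemma~\ref{lemdist},
\[ \int\frac{|du|}{r_*^2\,\rho}\asymp\int\frac{|dS|}{(r_*\rho)^2}\lesssim
\sum_{z=0,\,\pm S(0)}\int\min\big(\kappa^2,|S-z|^{-2}\big)\,|dS|\lesssim\kappa\,. \]
As~$\re S$ is monotone on the segment, Lemma~\ref{duhamel} gives the result.
\end{proof}

We next consider the points near~$u_0$, and choose the base point~$o=u_0+i/\rho_0\in H$.
\begin{Lemma} \label{lemcore}
Fix~$t\ge1$. Let each of~$u,v$ be either~$o$, or a point of~$I$ with~$|S|\le1$, or a point of~$T$
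with~$1\le|S|\le t$. Then the propagators of~$V$ and~$\tV$ from~$v$ to~$u$ are~$O(1)$ and differ
by~$O(1/\Lambda)$, with constants depending on~$t$.
\end{Lemma}
\begin{proof} All these points satisfy~$r\lesssim1/\rho_0\lesssim|u|$. For points of the third kind,
the last inequality follows from Lemma~\ref{lemdist}. For the second kind, note
that~$|u|\le1/\rho_0$ implies~$\rho(0)\asymp\rho_0$, and thus~$|u|\ge\ell\gtrsim1/\rho_0$. As~$H$
lies in a quadrant, the same inequalities hold on the straight line from~$v$ to~$u$. This line has
length~$O(1/\rho_0)$, and on it~$|V|,|\tV|\lesssim\rho_0^2$ and~$|V-\tV|\lesssim1$ (in case~(P) note
that~$|u_0|>\frac12$). Gr\"onwall's inequality and Lemma~\ref{duhamel} apply,
with~$\delta\lesssim\rho_0^{-2}\le1/\Lambda$.
\end{proof}

By Lemma~\ref{lemconvex}, there are three consecutive integers~$n_j$ such that the compact, possibly
empty intervals
\[ I_j=\big\{u\in I:\ |\theta(u)-n_j\pi|\le\tfrac\pi2\big\} \]
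cover~$I$. We set~$h=|\re S|$ and let~$e_j$ be a point where~$h$ attains its maximum on~$I_j$.

\begin{Lemma} \label{lemcontrol}
Condition~{\rm(a)} of Theorem~\ref{three} holds with~$K\lesssim1$
and~$\varepsilon\lesssim1/\Lambda$.
\end{Lemma}
\begin{proof} We join~$u\in I_j$ to~$e_j$ by the path of Lemma~\ref{lemconvex}, replacing its part
in~$\{|S|\le1\}$ by a straight line. We join~$u$ to~$o$ by following its ray as long as~$|S|\ge1$
and then a straight line. The lines are covered by Lemma~\ref{lemcore}. What remains are at most two
segments. As~$\re S$ does not change sign on~$I_j$, its total variation on these segments is at
most~$h(e_j)-h(u)$ and~$h(u)$, respectively. In case~(W), the claim now follows from
Lemma~\ref{lemwkb}, \eqref{diff}, \eqref{integrals} and Lemma~\ref{duhamel}.

In case~(P) we need bounds for~$B$. On~$H\cap\{|u|\le\frac14\}$ we
have~$|\sigma'/\nu-1|\le\frac1{10}$, and thus~$|\arg\sigma|\le\frac{7\pi}8$. In this sector,
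\[ w_\pm(z)=e^{\pm iz}\big(1+O(1/z)\big)\,,\qquad w_\pm'(z)=\pm ie^{\pm iz}\big(1+O(1/z)\big) \]
for~$|z|\gtrsim1$ (see~\cite[\S10.17]{DLMF}). Since~$|\sigma'|\asymp\rho\asymp\Lambda$
and~$|\sigma''|\lesssim\Lambda$, it follows that~$\det B=1$ and
\[ B=1+O\big(1/(\Lambda|u|)\big)\qquad\text{for }\Lambda|u|\gtrsim1\,. \]
By Lemma~\ref{lemdist}, this applies on our paths. Having bounded length, the paths can be cut into
a bounded number of pieces, each lying in~$\{|u|\ge\frac18\}$ or in~$\{|u|\le\frac14\}$. On a piece
of the first kind we compare~$\Phi$ with~$\Phi_P$ as above, and use that~$B=1+O(1/\Lambda)$ at its
end points. A piece of the second kind is a segment with~$r\gtrsim1$. On it, the potential belonging
to~$Y_1$ differs from~$V$ by~$O(1)$, because~$\sigma$ is odd. The potential belonging to~$Y_0$
differs from~$\tV$ by~$O(1)$. Hence Lemmas~\ref{lemwkb} and~\ref{duhamel} give, with~$t$ as in
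Lemma~\ref{lemwkb},
\beq \label{chain}
\begin{split}
\Phi(u,v)&=Y_1(u)Y_1(v)^{-1}+O(e^t/\Lambda)\\
&=B(u)\,Y_0(u)Y_0(v)^{-1}B(v)^{-1}+O(e^t/\Lambda)=\tP(u,v)+O(e^t/\Lambda)\,.
\end{split}
\eeq
Composing the pieces completes the proof.
\end{proof}

\subsection{Transversality of the Recessive Solutions} \label{sectrans}
We call~$I_j$ {\em long} if it is non-empty and~$h(e_j)\ge N$. In this case we
set~$S_j=(-1)^{n_j}S$, so that~$\re S_j\ge0$ on the ray from~$e_j$. One of the functions~$f_\pm$
behaves like~$e^{-S_j}$. Let~$\psi_j$ be the solution of~$\psi''=\tV\psi$ whose Cauchy data at~$e_j$
are proportional to those of this function, normalized such that~$v_j:=\Psi_j(o)$ is a unit vector.

We apply Lemma~\ref{lemwkb} to the part of the ray where~$|S|\ge t$, with~$1\le t\le N$.
There~$\kappa\lesssim1/t$ by Lemma~\ref{lemdist}. By~\eqref{phase}, the chosen WKB function grows
along the ray at the rate appearing in Lemma~\ref{lemwkb}, so that it approximates~$\psi_j$ with
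relative error~$O(1/t)$. We choose a large constant~$t_0$, assume that~$N\ge t_0$, and pass
from~$|S|=t_0$ to~$o$ by Lemma~\ref{lemcore}. We conclude that on the ray,
\begin{align}
|\Psi_j|&\asymp e^{-\re S_j}&&\text{if }|S|\ge t_0\,,\label{decay}\\
\psi_j'/\psi_j&=-S_j'\,\big(1+O(|S|^{-1}+\Lambda^{-1/3})\big)&&\text{if }t_0\le|S|\le N\,.
\label{logder}
\end{align}

\begin{Lemma} \label{lemtrans}
There are~$N\ge t_0$ and~$c>0$ such that for all sufficiently large~$\Lambda$, we have
$|\det(v_i,v_j)|\ge c$ whenever~$I_i$ and~$I_j$ are long and~$i\ne j$.
\end{Lemma}
\begin{proof} Otherwise there is a sequence of parameters with~$N\to\infty$, $\Lambda\to\infty$
and~$\det(v_i,v_j)\to0$. Passing to a subsequence, we are in one of two situations.

{\em First, suppose that~$\rho_0d\to\infty$.} Then~$\rho_0\asymp|Q'(u_0)|^{1/3}$
and~$\Lambda/\rho_0^2\to0$. We introduce the variable~$x=Q'(u_0)^{1/3}(u-u_0)$.
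Using~$|Q''|\lesssim\Lambda^2$, $|V_0-Q|\lesssim\Lambda$ and Lemma~\ref{lemdiff}, we see that the
equation for~$\psi_j$ converges locally uniformly to the Airy equation~$\psi''=x\psi$, and
that~$S^2\to\frac49x^3$. Along a subsequence, the point~$o$ converges, the
functions~$\rho_0^{1/2}\psi_i$ and~$\rho_0^{1/2}\psi_j$ converge to non-trivial Airy solutions, and
the two rays converge to half lines. Since~$\arg\xi$ is constant on rays and varies on~$I$
like~$\frac23\theta$, the indices~$i$ and~$j$ correspond to two different closed
sectors~$|\arg x-\frac{2\pi n}3|\le\frac\pi3$ containing these half lines.

Rotating one of the sectors to~$n=0$, the corresponding~$S_j$ tends to the principal branch
of~$\frac23x^{3/2}$. By~\eqref{decay} and~\eqref{logder}, the limit solution satisfies on its half
line
\[ \psi=O(|x|^{-1/4})\,,\qquad\psi'/\psi=-\sqrt x+O(1/|x|)\qquad\text{as }|x|\to\infty\,. \]
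The function~$\mathrm{Ai}$ has the same two properties~\cite[\S9.7]{DLMF}. Hence their Wronskian
tends to zero, and~$\psi$ is a multiple of~$\mathrm{Ai}$. The two limits are thus multiples of two
different functions~$\mathrm{Ai}(e^{-2\pi in/3}x)$. These are linearly independent, a contradiction.

{\em Second, suppose that~$\rho_0d$ is bounded.} As~$|S|\ge N$ at~$e_i$ and~$e_j$, we
have~$\rho_0|u-u_*|\to\infty$ at these two points. The same holds uniformly between them,
because~$u_*$ is an end point of~$[0,\frac\pi2]$. There~$|S|\to\infty$ and~$d/|u-u_*|\to0$.
Integrating the square root of~$q=\pm\sin^2(u-u_*)+O(d^2)$, we find that for these real~$u$,
\[ S(u)=\mathrm{const}\cdot\big(1-\cos(u-u_*)\big)\,\big(1+O(d/|u-u_*|)\big)\,. \]
Hence~$\theta(e_i)-\theta(e_j)\to0$. This forces~$|n_i-n_j|=1$, and thus~$S_i=-S_j$. We fix a
large~$t$ and consider the points of the two rays with~$|S|=t$. They are joined in~$T$ by an arc of
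length~$o(1/\rho_0)$, along which~$S'$ and~$\psi_j'/\psi_j$ change by~$o(\rho_0)$.
By~\eqref{logder}, the logarithmic derivatives of~$\psi_i$ and~$\psi_j$ at one of these points are
close to~$-S_i'$ and~$+S_i'$. Together with~\eqref{decay}, this bounds their Wronskian, which
equals~$\det(v_i,v_j)$, from below. This is again a contradiction.
\end{proof}

We now fix~$N$ according to this lemma. If~$I_j$ is long, \eqref{decay} gives condition~(b) of
Theorem~\ref{three} (in case~(P) we also use that~$B(o)=1$ and that~$B(e_j)$ is bounded). For the
other~$j$, we successively choose unit vectors~$v_j$ whose determinants with the vectors already
chosen have modulus at least~$\frac12$. Then~(b) follows from~(a), with~$K$ replaced by~$Ke^{2N}$.
Thus in cases~(W) and~(P), the flows are $O(1/\Lambda)$-close on~$I$.

\subsection{Estimates in Case (B)}
On the disk~$|u|\le2$ we have~$|\sin^2u|<13.2$. Hence~$|\sigma'/\nu-1|\le\frac1{10}$,
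$\rho\asymp\Lambda\asymp1/\ell$ and~$|V-\tV|\lesssim1$. The function~$\sigma/\nu$ is univalent on
this disk, and its image contains~$\{|z|<1.8\}$. It maps~$I$ into the convex set
\[ \big\{|z|\le1.75,\ |\arg z|\le\arcsin\tfrac1{10},\ \re z\ge0.9\,N\ell\big\}\,. \]
Thus any two points of~$I$ are joined in the half disk~$\{\re u>0\}$ by a path of bounded length
along which~$\sigma$ moves on a straight line. On such a path the WKB propagator
is~$O(e^{|\im(\sigma(u)-\sigma(v))|})$, the WKB potential differs from~$\tV$ by~$O(|u|^{-2})$,
and~$\int|du|/(\rho|u|^2)\lesssim1/N$. Applying Lemma~\ref{duhamel} twice, we find that all pairs
in~$I$ are $(O(1),O(1/\Lambda))$-controlled with rate~$|\im(\sigma(u)-\sigma(v))|$.

Let~$o$ and~$e_1$ be points where~$\im\sigma$ is minimal and maximal on~$I_1:=I$, and
set~$h=\im(\sigma-\sigma(o))$. Then condition~(a) holds. For large fixed~$N$, the comparison with the
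WKB propagator also gives~$\|\tP(e_1,o)\|\gtrsim e^{h(e_1)}$. Hence the unit vector~$v_1$ most
contracted by this matrix satisfies~(b), and Theorem~\ref{three} applies.

\begin{proof}[Proof of Theorem~\ref{thmmain}~{\rm(i)}] In all three cases, it remains to
extend~$M$ to~$[\ell,N\ell]$. On this interval~$\rho\asymp1/\ell$, and all potentials
are~$O(\ell^{-2})$. Gr\"onwall's inequality and Lemma~\ref{duhamel}, used in case~(P) as
in~\eqref{chain}, show that~$\Phi$ and~$\tP$ are bounded and differ by~$O(\ell^2)=O(1/\Lambda)$.
Therefore~$M(u)=\Phi(u,N\ell)\,M(N\ell)\,\tP(N\ell,u)=1+O(1/\Lambda)$.
\end{proof}

\section{Estimates near the Poles} \label{secpole}
We now prove Theorem~\ref{thmmain}~(ii), working with the weight~$1/u$. On~$(0,\ell]$, let~$\tV$
denote the potential belonging to~$\tP$. Then~$|V-\tV|\lesssim1$, and both potentials have the form
\beq \label{poleform}
\big(L^2-\tfrac14\big)\,u^{-2}+O(\ell^{-2})\,.
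\eeq
Without the error term, the solutions are~$u^{1/2\pm L}$ if~$L>0$, and~$\sqrt u$
and~$\sqrt u\log u$ if~$L=0$. On~$(0,c\ell]$, the error term contributes~$\delta\lesssim c^2$ in
Lemma~\ref{duhamel}.

\subsection{The Case $L=0$}
For~$v\le u$, the unperturbed propagator is bounded by a multiple
of~$1+\log(u/v)\lesssim(u/v)^{1/4}$. By Lemma~\ref{duhamel}, both~$\Phi(u,v)$ and~$\tP(u,v)$
are~$O((u/v)^{1/4})$. Hence
\[ M(u):=\lim_{v\searrow0}\Phi(u,v)\tP(v,u)
=1+\int_0^u\Phi(u,v)\,(V-\tV)(v)\,v\,E\,\tP(v,u)\,dv=1+O(u^2)\,. \]
These matrices intertwine the flows, and~$u^2\le\ell^2\le1/\Lambda$.

\subsection{The Case $L>0$}
Now the unperturbed propagator has norm~$\asymp(u/v)^L$. By Lemma~\ref{duhamel}, the same is true
of~$\tP$ on~$(0,c\ell]$ for a small constant~$c$. It then holds on all of~$(0,\ell]$,
because~$\tP$ is bounded on~$[c\ell,\ell]$. Thus Corollary~\ref{correal} applies on~$[o,\ell]$,
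uniformly in~$o>0$, with~$\delta\lesssim\ell^2\le1/\Lambda$. We let~$o\searrow0$ along a sequence
for which~$M(\ell)$ converges. This completes the proof of Theorem~\ref{thmmain}. \qed

\section{Optimality of the Estimates} \label{secopt}
We begin with the order of the error.
\begin{Prp}
For any~$k$ and~$s$, let~$\Omega=0$ and~$\mu=\Lambda^2\to+\infty$. If~$\Phi$ and~$\tP$ are
$\varepsilon$-close on~$[\ell,\frac\pi2]$, then~$\varepsilon\gtrsim1/\Lambda$.
\end{Prp}
\begin{proof} Here~$\sigma=\Lambda u$, and~$f:=V-\tV=R-(L^2-\frac14)u^{-2}$ is independent
of~$\Lambda$. This meromorphic function has a pole at~$\pi$, because~$k+s\in\Z$. We can therefore
fix~$0<v<u<\frac\pi2$ with~$\int_v^uf\ne0$. On~$[v,u]$, both propagators agree up to~$o(1)$ with
rotations of angular velocity~$\Lambda$. From~\eqref{voc} and the Riemann-Lebesgue lemma,
\[ \tP(v,u)\Phi(u,v)-1=\frac1{2\Lambda}\Big(\int_v^uf\Big)(E-E^T)+o(1/\Lambda)\,. \]
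By~\eqref{relative}, the left side is~$O(\varepsilon)$.
\end{proof}

Theorem~\ref{thmmain} applies to~$V$ and to~$V+1/\Lambda$ with the same approximate flow. The next
result shows that no approximate flow can achieve this across the equator, or across the boundary of
the cap.
\begin{Prp}
Let~$s=0$ and~$k\ne0$. Take either~$\Omega=i\omega$ and~$J=[\frac\pi4,\frac{3\pi}4]$,
or~$\Omega=\omega$ and~$J=(0,\frac\pi2]$, with the weight~$\rho+1/u$. There
are~$\varepsilon_0,c>0$ such that for every large~$\omega>0$ and a suitable~$\mu=O(\omega^2)$, the
propagators of~$V+t$ and~$V$ are $\varepsilon_0$-close on~$J$ only if~$|t|\le e^{-c\Lambda}$.
\end{Prp}
\begin{proof} We choose~$\mu$ real such that zero is the lowest Dirichlet eigenvalue
of~$-\partial_u^2+V$ on~$J$. Let~$\phi$ be the real normalized eigenfunction. A trial function of
width~$\omega^{-1/2}$ shows that~$V\ge-C\omega$, and thus~$\int\phi'^2\lesssim\omega$. In a fixed
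neighborhood of each non-zero end point of~$J$ we have~$V\gtrsim\omega^2$. By comparison
with~$\sinh$, the vector~$\Psi$ is exponentially small at these end points. At~$u=0$ it tends to
zero.

If the flows are $\varepsilon_0$-close, there is a solution~$\hat\phi$ for~$V+t$
with~$|\hat\Psi-\Psi|\le\varepsilon_0|\Psi|$. Then
$|\hat\phi-\phi|\le\varepsilon_0(|\phi|+\Lambda^{-1/2}|\phi'|)$, so
that~$|\int\phi\hat\phi|\ge\frac12$ for small~$\varepsilon_0$. The
Wronskian~$\phi\hat\phi'-\phi'\hat\phi$ is bounded by~$2|\Psi|^2$ and has the
derivative~$t\phi\hat\phi$. Integration over~$J$ gives the result.
\end{proof}

We finally show that for unbounded~$\im\Omega$, Theorem~\ref{thmmain} does not follow from any
estimate which only uses bounds for~$V-\tV$ and finitely many of its derivatives on the real axis.
\begin{Prp}
Let~$\Omega^2=i\omega^2$ and~$\mu=(200+\frac i2)\,\omega^2$ with~$\omega$ large. There is a
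function~$f\in C_0^\infty((\frac\pi8,\frac\pi4))$, each of whose derivatives is exponentially small
in~$\Lambda$, such that the propagator of~$V+f$ is not $\frac12$-close to~$\tP$
on~$[\ell,\frac\pi2]$.
\end{Prp}
\begin{proof} We are in case~(B), with~$\sigma'=\omega\,(200+\frac i2\cos2u)^{1/2}+O(1)$. Up to
bounded terms, $\im\sigma$ takes the same value at~$u_-=\frac\pi8$ and~$u_+=\frac{3\pi}8$, and it
increases on~$[\frac\pi8,\frac\pi4]$ by an amount~$\asymp\Lambda$. By Section~\ref{secsemi}, the
matrices~$\Phi(u_+,u_-)$ and~$\tP(u_+,u_-)$ are bounded. Let~$\phi$ be the solution which
at~$u_-$ has the Cauchy data of the growing WKB wave, with~$|\Psi(u_-)|=1$. By
Lemma~\ref{duhamel}, on the support of a fixed bump function~$\chi\ge0$
in~$(\frac\pi8,\frac\pi4)$ this solution is exponentially large and~$\phi'/\phi=O(\Lambda)$. Thus the
derivatives of~$g=\chi\,\overline\phi/\phi$ are polynomially bounded.

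Let~$\Phi_t$ be the propagator of~$V+tg$. By~\eqref{voc}, the entire function
\[ F(t)=\det\big(\Psi(u_+),\,\Phi_t(u_+,u_-)\Psi(u_-)\big) \]
satisfies~$F'(0)=\int g\phi^2=\int\chi|\phi|^2\ge e^{2c\Lambda}$ for some~$c>0$. By Cauchy's
estimate, there is~$t$ with~$|t|=e^{-c\Lambda}$ and~$|F(t)|\ge e^{c\Lambda}$.
Then~$\Phi_t(u_+,u_-)$ is exponentially large, so that~\eqref{relative} fails for~$f=tg$.
\end{proof}

\end{document}
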